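\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\bom}{\overline\Omega}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bV}{\mathbf V}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
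\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\Ls}{\mathbf L^2_\sigma}
\newcommand{\Hs}{\mathbf H^1_{0,\sigma}}
\newcommand{\DA}{\mathfrak D(\mathbf A)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[A Short Existence Proof for a Two-Phase Flow]
{A Short Existence Proof for Varifold Solutions to the
Navier--Stokes--Mullins--Sekerka System with Different Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abels and Poiatti (arXiv:2505.06423) constructed global varifold solutions, with
a prescribed contact angle and sharp energy dissipation, to a sharp interface
model for two viscous incompressible fluids of different densities. We give a
short proof of their theorem. Our approximate solutions solve a finite system of
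ordinary differential equations, interrupted at discrete times by a minimization
over the phase, and they satisfy the sharp energy inequalities without error
terms. No transport by flow maps, De Giorgi interpolation, or measurable
selection is needed. The proof also shows that the two potentials in the
definition of a solution can be chosen to agree up to a function of time.
\end{abstract}

\maketitle

\section{Introduction}

Two incompressible fluids with densities $\rho_1,\rho_2>0$ and viscosities
$\nu_1,\nu_2>0$ occupy a smooth bounded domain $\om\subset\R^d$, $d=2,3$. Let
$\chi$ be the indicator function of the first fluid, $\Gamma(t)$ the interface,
$H$ its mean curvature, $\bv$ the velocity, $\pi$ the pressure, and $w$ the
chemical potential. In distributional form, the Navier--Stokes--Mullins--Sekerka
system reads
\begin{alignat}{2}
 \partial_t\chi+\Div(\chi\bv)&=\Delta w,\qquad \Div\bv=0
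   &\quad&\text{in }\om,\label{sys1}\\
 \partial_t(\rho(\chi)\bv)+\Div\big(\bv\otimes(\rho(\chi)\bv+\bJ)\big)
   -\Div(\nu(\chi)D\bv)+\nabla\pi&=-\chi\nabla w&&\text{in }\om,\label{sys2}\\
 w&=c_0H&&\text{on }\Gamma(t).\label{sys3}
\end{alignat}
Here $c_0>0$ is the surface tension, $D\bv$ is the symmetric gradient, and
$\bJ=-(\rho_1-\rho_2)\nabla w$ is the diffusive mass flux. On $\pom$ the velocity
and the normal derivative of $w$ vanish, and $\Gamma(t)$ meets $\pom$ at a fixed
angle $\gamma\in(0,\frac\pi2]$. With the capillary energy
\begin{equation}\label{E}
 E[\chi]=c_0|\nabla\chi|(\om)+c_0\cos\gamma\int_\pom\chi,
\end{equation}
smooth solutions satisfy the two balances
\begin{equation}\label{balances}
 \ddt E[\chi]+\int_\om|\nabla w|^2=\int_\om\chi\bv\cdot\nabla w,\qquad
 \ddt\int_\om\frac{\rho(\chi)}2|\bv|^2+\int_\om\nu(\chi)|D\bv|^2
   =-\int_\om\chi\bv\cdot\nabla w .
\end{equation}

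The system arises as a sharp interface limit of the model of Abels, Garcke and
Gr\"un \cite{AGG}. Equations \eqref{sys1} and \eqref{sys3} with $\bv=0$ form the
Mullins--Sekerka flow. Luckhaus and Sturzenhecker \cite{LS} constructed weak
solutions of that flow assuming convergence of the approximate perimeters.
R\"oger \cite{Ro05} removed the assumption by means of a theorem of Sch\"atzle
\cite{Sch}, and Hensel and Stinson \cite{HS} added the contact angle and a sharp
energy inequality. For the coupled system with equal densities, weak solutions
are due to Abels and R\"oger \cite{AR} and strong solutions to Abels and Wilke
\cite{AW}. For different densities, Abels and Lengeler \cite{AL} obtained a
weaker kind of varifold solution, and Abels and Poiatti \cite{AP} proved global
existence in a class modelled on \cite{HS}.

Our purpose is to give a simpler proof of this last theorem. The proof in
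\cite{AP}, the only one we know, uses minimizing movements composed with the flow
map of a regularized velocity, coupled to a regularized Navier--Stokes problem.
In such a scheme, comparison with the previous step yields only half of the
dissipation. The other half comes from a De Giorgi interpolant, which must be
selected measurably and which brings a second potential with it.

We obtain the dissipation and the Gibbs--Thomson law \eqref{sys3} from two
separate steps. We replace $\partial_t\chi$ by $\partial_t(\chi+\eps w)$ and
$E[\chi]$ by $E[\chi]+\frac\eps2\int_\om w^2$, and we restrict $w$ and $\bv$ to
finite-dimensional spaces.
\begin{itemize}
\item While $\chi$ is frozen, \eqref{sys1}--\eqref{sys2} become ordinary
differential equations for $(w,\bv)$. Testing them with $(w,\bv)$ gives the
analogue of \eqref{balances} exactly.
\item At discrete times we minimize the energy over all pairs $(\chi,w)$ with the
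same projection of $\chi+\eps w$. This cannot raise the energy, and it gives
\eqref{sys3} together with the contact angle.
\end{itemize}
To handle different densities, it suffices to let the space for $w$ contain the
scalar products of any two discrete velocities. Then $|\bv|^2$ is a test function
in the discrete continuity equation, and the minimization changes neither the
momentum nor the kinetic energy.

The $\eps$-regularization is the Stefan problem with Gibbs--Thomson law and small
heat capacity. Selecting the phase in that problem by global minimization goes
back to Luckhaus \cite{Lu}; see Rossi and Savar\'e \cite{RS} for its gradient flow
structure. Our passage to the limit follows the strategy of
\cite{Ro05,HS,AP}, and we name the sources of individual arguments where they
occur. To our knowledge the scheme, the coincidence of the two potentials, and
Lemma \ref{lem:G} are new. We use no lemma of \cite{AP} or \cite{HS}. Apart from
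textbook facts, we quote only the time-independent results in Theorem
\ref{thm:tools}. The deepest of them is Sch\"atzle's theorem, on which
\cite{AP} relies as well.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:setting} fixes notation and
states the quoted results. Section \ref{sec:main} contains the definition of a
solution and the theorem. The auxiliary lemmas are proved in Section
\ref{sec:lemmas}, and the solution is constructed in Section \ref{sec:proof}.

\section{Functional setting and assumptions}\label{sec:setting}

We write $\bn$ for the inner unit normal of $\pom$ and $\|\cdot\|$ for the norm of
$L^2(\om)$. Unless a measure is indicated, integrals over $\om$ and $\pom$ are
taken with respect to $\mathcal L^d$ and $\Hd$. Our convention for tensors is
$(\bv\otimes\bfm):\nabla\bpsi=\sum_{i,j}v_im_j\partial_j\psi_i$. The spaces $\Ls$
and $\Hs$ are the closures in $L^2$ and $H^1$ of the solenoidal fields in
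$C_c^\infty(\om;\R^d)$. The Stokes operator $\mathbf A$ has domain
$\DA=\mathbf H^2(\om)\cap\Hs$ and eigenvalues $\lambda_k\uparrow\infty$. Its
eigenfields $\mathbf e_k$ are smooth on $\bom$, and their span is dense in $\DA$.

Let $\cX=BV(\om;\{0,1\})$ and
$\mathcal M_{m_0}=\{\chi\in\cX:\int_\om\chi=m_0\}$. For $\chi\in\cX$ we denote by
$\Sigma_\chi$ the reduced boundary of $\{\chi=1\}$ in $\om$, and by $\bn_\chi$ its
inner normal, extended by zero off $\Sigma_\chi$. Thus
$\nabla\chi=\bn_\chi\Hd\llcorner\Sigma_\chi$, and
\begin{equation}\label{GG}
 \int_\om\chi\Div\xi+\int_\om\xi\cdot\mathrm d\nabla\chi
 +\int_\pom\chi\,\xi\cdot\bn=0\qquad\text{for }\xi\in C^1(\bom;\R^d).
\end{equation}
The energy $E$ is lower semicontinuous in $L^1$, because $E[\chi]/c_0$ is a convex
combination of the perimeters of $\{\chi=1\}$ in $\om$ and in $\R^d$. On
$\Sigma_\chi$, Sobolev functions are identified with their precise
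representatives.

A field $B\in C^1(\bom;\R^d)$ is \emph{tangential} if $B\cdot\bn=0$ on $\pom$. Let
$\mathcal S_\chi$ be the set of tangential fields with $\int_\om\chi\Div B=0$. Let
$H^1_{(0)}$ be the space of $H^1(\om)$ functions with mean zero, with inner product
$\int_\om\nabla z\cdot\nabla z'$ and dual $H^{-1}_{(0)}$. The space $\cG_\chi$ is
the closure in $H^1_{(0)}$ of the Riesz representatives of the functionals
$z\mapsto\int_\om\chi\Div(zB)$, $B\in\mathcal S_\chi$. Hence
\begin{equation}\label{Gperp}
 \cG_\chi^\perp=\Big\{z\in H^1_{(0)}:\ \int_\om\chi\Div(zB)=0
 \text{ for all }B\in\mathcal S_\chi\Big\}.
\end{equation}

Let $b$ be the signed distance to $\pom$, positive in $\om$, and let
$\om_r=\{b>r\}$. Fix $r_0\in(0,1)$ such that $b$ is smooth on $\{|b|<2r_0\}$. Fix
$N\in C_c^\infty(\R^d;\R^d)$ with $|N|\le1$ and $N=\nabla b$ on $\{|b|\le r_0\}$.
Finally, fix a smooth nonincreasing function $\eta$ with $\eta=1$ on
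$(-\infty,\frac12]$ and $\eta=0$ on $[1,\infty)$, and put $\eta_r=\eta(b/r)$.

\subsection{Measures and varifolds}
An oriented varifold is a finite positive Radon measure $\mu$ on $\bom\times\Sp$.
Its projection to $\bom$ is denoted by $|\mu|$, and $E[\mu]:=|\mu|(\bom)$. For
every $B\in C^1(\bom;\R^d)$ we set
\[
 \delta\mu(B)=\int\Div_sB\dd\mu(x,s),\qquad \Div_sB=(I-s\otimes s):\nabla B .
\]
We call $\mu$ \emph{integral} if the unoriented $(d-1)$-varifold obtained from
$s\mapsto s^\perp$ is integral. A varifold $V$ has mean curvature $\bH_V$ in $\om$
if $\delta V(B)=-\int\bH_V\cdot B\dd|V|$ for all $B\in C^1_c(\om;\R^d)$. To
$\chi\in\cX$ we associate
\[
 \mu^\om_\chi=|\nabla\chi|\otimes\delta_{\bn_\chi},\qquad
 \mu_\chi=c_0\mu_\chi^\om
   +c_0\cos\gamma\,(\chi\Hd\llcorner\pom)\otimes\delta_{\bn},
\]
so that $E[\mu_\chi]=E[\chi]$.

\begin{theorem}[Quoted results]\label{thm:tools}
Varifolds in this statement are unoriented and $(d-1)$-dimensional.
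\begin{enumerate}
\item[(a)] \textup{(Allard \cite[6.4]{All})} Let $V_j$ be integral varifolds in an
open set $U$, with bounded masses and $|\delta V_j(B)|\le C\|B\|_\infty$ for
$B\in C_c^1(U;\R^d)$. If $V_j\to V$, then $V$ is integral.
\item[(b)] \textup{(White \cite[Theorem 1.1]{Wh}, applied to mod $2$ boundaries)}
If in \textup{(a)} $U=\om$, $V_j=\mu^\om_{\chi_j}$ and $\chi_j\to\chi$ in $L^1$,
then the density of $V$ is odd $\Hd$-a.e.\ on $\Sigma_\chi$ and even $\Hd$-a.e.\
on $\om\setminus\Sigma_\chi$.
\item[(c)] \textup{(Sch\"atzle \cite[Theorem 1.1]{Sch})} Let $\frac d2<p<d$ and
$p\ge\frac43$. Let $\chi_j\in\cX$ have bounded perimeters, with $\chi_j\to\chi$ in
$L^1$ and $\mu^\om_{\chi_j}\to V$ in $\om$. Suppose that $f_j\wto f$ in
$W^{1,p}(\om)$ and that
$\delta\mu^\om_{\chi_j}(B)=\int_\om\chi_j\Div(f_jB)$ for all
$B\in C^1_c(\om;\R^d)$. Then $V$ is integral and has mean curvature
$\bH_V=f\bn_\chi$ in $\om$.
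\item[(d)] \textup{(R\"oger \cite{Ro04}; see also \cite[Section 1]{Ro05})} Let
$\chi\in\cX$. Let $V_1,V_2$ be integral varifolds in $\om$ whose supports contain
$\Sigma_\chi$ and which have mean curvatures $\bH_{V_i}\in L^p_{\rm loc}(|V_i|)$,
where $p>d-1$ and $p\ge2$. Then $\bH_{V_1}=\bH_{V_2}$ $\Hd$-a.e.\ on
$\Sigma_\chi$.
\item[(e)] \textup{(Meyers and Ziemer \cite{MZ})} If a Radon measure $\sigma$ on
$\R^d$ gives mass at most $Kr^{d-1}$ to every ball of radius $r$, for all $r>0$,
then $\int|f|\dd\sigma\le C_dK\int_{\R^d}|\nabla f|$ for all $f\in C_c^1(\R^d)$.
\end{enumerate}
\end{theorem}

When a varifold $V$ as in (d) exists, $H_\chi:=\bH_V\cdot\bn_\chi$ is called the
\emph{generalized mean curvature} of $\chi$. By (d), it depends on $\chi$ alone.

\subsection{Main assumptions}\label{sec:ass}
The set $\om\subset\R^d$, $d\in\{2,3\}$, is open, bounded and connected, with
smooth boundary. We fix $c_0,\rho_1,\rho_2,\nu_1,\nu_2>0$ and
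$\gamma\in(0,\frac\pi2]$, and set
\[
 \beta=\rho_1-\rho_2,\qquad\rho(\chi)=\rho_2+\beta\chi,\qquad
 \nu(\chi)=\nu_1\chi+\nu_2(1-\chi),\qquad\rho_*=\min\{\rho_1,\rho_2\}.
\]
Constants may depend on these data without further mention. The letter $q$ stands
for any exponent in $[1,4]$ if $d=3$, and in $[1,\infty)$ if $d=2$.

\section{Main result}\label{sec:main}

The following definitions restate \cite[Definitions 3.1 and 3.4]{AP}. The first
originates in \cite{HS}, and we formulate it at a fixed time.

\begin{definition}[Admissible couples]\label{def:adm}
A function $\chi\in\cX$ and an oriented varifold $\mu$ form an admissible couple
if the following hold.
\begin{enumerate}
\item $\mu=c_0\mu^\om+c_0\cos\gamma\,\mu^\pom$, where $\mu^\om$ is an integral
oriented varifold on $\bom$, with density $\theta$, and
$\mu^\pom=(g\Hd\llcorner\pom)\otimes\delta_\bn$ for some $g\in BV(\pom;\{0,1\})$.
\item One has
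\begin{gather}
 |\nabla\chi|=\theta^{-1}|\mu^\om|\llcorner(\om\cap\{\theta\text{ is odd}\}),
   \label{odd}\\
 \cos\gamma\,\chi\Hd\llcorner\pom\le
   \cos\gamma\,\big(|\mu^\om|\llcorner\pom+|\mu^\pom|\big).\label{wet}
\end{gather}
If $a\in\{0,\cos\gamma\}$ and $\xi\in C^1(\bom;\R^d)$ satisfies $\xi\cdot\bn=a$ on
$\pom$, then
\begin{equation}\label{orient}
 \int s\cdot\xi\dd\mu^\om
 =\int_\om\xi\cdot\mathrm d\nabla\chi+a\int_\pom(\chi-g).
\end{equation}
\item There is a field $\bH$, lying in $L^q(\om;|\mu^\om|)$ for every $q$, such
that
\begin{alignat}{2}
 \delta\mu(B)&=-c_0\int_\om\bH\cdot B\dd|\mu^\om|
   &\quad&\text{for tangential }B,\label{tang}\\
 |\delta\mu(B)|&\le\big(C(\om)E[\mu]+\widetilde C\|\bH\|_{L^1(\om;|\mu|)}\big)
   \|B\|_\infty&&\text{for all }B\in C^1(\bom;\R^d),\label{full}
\end{alignat}
where $\widetilde C$ is universal and $C(\om)$ depends only on $\pom$.
\item $\bH=0$ on $\om\cap\{\theta>1\}$. The generalized mean curvature $H_\chi$
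exists, and $\bH=H_\chi\bn_\chi$.
\end{enumerate}
\end{definition}

\begin{remark}
Two misprints in \cite[Definition 3.1]{AP} are corrected here. In \eqref{orient},
the last integral of $\chi$ is printed there over $\om$. In \eqref{full}, the
term $E[\mu]$ is printed as $|\mu^\om|(\pom)$, whereas the bound proved there,
through \cite[Proposition 4.1]{AP}, contains $E[\mu]$. The printed bound follows
at once from \eqref{tang} for tangential $B$. For general $B$ it fails for a
diameter of a disc.

We obtain \eqref{full} with $\widetilde C=2$ and
$C(\om)=C_d\|\nabla N\|_\infty$. This constant involves the curvature of $\pom$
and the width of a tubular neighbourhood. Only the curvature is named in
\cite{AP}, but a segment across a thin neck shows that the width must enter.
\end{remark}

\begin{definition}[Varifold solutions]\label{def:sol}
Let $m_0\in(0,\mathcal L^d(\om))$, $\chi_0\in\mathcal M_{m_0}$, $\bv_0\in\Ls$ and
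$T>0$. A triple $(\chi,(\mu_t)_t,\bv)$ is a varifold solution on $(0,T)$ with
initial data $(\chi_0,\bv_0)$ if the following hold.
\begin{enumerate}
\item $\chi\in L^\infty_{w*}(0,T;\mathcal M_{m_0})\cap H^1(0,T;H^{-1}_{(0)})\cap
C([0,T];L^p(\om))$ for all $p<\infty$. The couple $(\chi(t),\mu_t)$ is admissible
for a.e.\ $t$, and $t\mapsto E[\mu_t]$ is measurable.
\item $\bv\in C_w([0,T];\Ls)\cap L^2(0,T;\Hs)$, $\chi(0)=\chi_0$ and
$\bv(0)=\bv_0$.
\item There is a curvature potential $w\in L^2(0,T;H^1(\om))$ such that, for a.e.\
$t$, the mean-free part $w_0(t)$ of $w(t)$ lies in $\cG_{\chi(t)}$ and
\begin{equation}\label{GTt}
 \delta\mu_t(B)=\int_\om\chi(t)\Div(w(t)B)\qquad\text{for all tangential }B.
\end{equation}
\item There is a kinetic potential $u\in L^2(0,T;H^1_{(0)})$ such that, for all
$\zeta\in C^\infty(\bom\times[0,T])$,
\begin{equation}\label{kin}
 \int_\om\chi(T)\zeta(T)-\int_\om\chi_0\zeta(0)
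 =\int_0^T\!\!\int_\om\chi\partial_t\zeta+(\chi\bv-\nabla u)\cdot\nabla\zeta .
\end{equation}
\item With $\bfm=\rho(\chi)\bv-\beta\nabla u$, for all
$\bpsi\in C_c^\infty([0,T);\DA)$,
\begin{equation}\label{mom}
 \int_0^T\!\!\int_\om-\rho(\chi)\bv\cdot\partial_t\bpsi
 -(\bv\otimes\bfm):\nabla\bpsi+\nu(\chi)D\bv:D\bpsi+\chi\nabla w\cdot\bpsi
 =\int_\om\rho(\chi_0)\bv_0\cdot\bpsi(0).
\end{equation}
\item Put $E[\mu_0]:=E[\chi_0]$,
$K(t)=\frac12\int_\om\rho(\chi(t))|\bv(t)|^2$ and
$I(t)=\int_0^t\!\int_\om\chi\bv\cdot\nabla w$. Then
\begin{align}
 E[\mu_t]+\frac12\int_\tau^t\big(\|\nabla u\|^2+\|\nabla w\|^2\big)
   &\le E[\mu_\tau]+I(t)-I(\tau),\label{en1}\\
 K(t)+\int_\tau^t\!\!\int_\om\nu(\chi)|D\bv|^2&\le K(\tau)-I(t)+I(\tau)\label{en2}
\end{align}
for $\tau=0$ and for a.e.\ $\tau\in(0,t)$. Here \eqref{en1} is required for a.e.\
$t\in(0,T)$, and \eqref{en2} for every $t\in(0,T)$.
\end{enumerate}
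\end{definition}

\begin{theorem}[Global existence]\label{thm:main}
Under the assumptions of Section \ref{sec:ass}, let
$m_0\in(0,\mathcal L^d(\om))$, $\chi_0\in\mathcal M_{m_0}$ and $\bv_0\in\Ls$. There
is a triple $(\chi,(\mu_t)_t,\bv)$, defined for all positive times, that is a
varifold solution with initial data $(\chi_0,\bv_0)$ on $(0,T)$ for every $T>0$.
Its potentials satisfy $u=w_0$ and
\begin{equation}\label{wbound}
 \|w(t)\|_{H^1}\le C\big(1+\|\nabla w(t)\|\big)\qquad\text{for a.e.\ }t>0,
\end{equation}
with $C$ depending only on the data.
\end{theorem}

This is \cite[Theorem 3.8]{AP} with two additions: $u=w_0$, and $C$ does not
depend on $T$.

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Consequences of the Gibbs--Thomson law}
Let $\chi\in\cX$, $w\in H^1(\om)$, and let $\mu$ be an oriented varifold. We call
$(\chi,\mu,w)$ a \emph{Gibbs--Thomson triple} if $c_0|\nabla\chi|\le|\mu|$ and
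\begin{equation}\label{GT}
 \delta\mu(B)=\int_\om\chi\Div(wB)\qquad\text{for all tangential }B.
\end{equation}
The next two estimates are known. For the first see \cite{Chen,AR}; for the
second see \cite{Sch} in the interior and \cite{HS} up to the boundary. We include
proofs.

\begin{lemma}\label{lem:mean}
Let $(\chi,\mu,w)$ be a Gibbs--Thomson triple with $E[\mu]\le\Lambda$ and
$a\le\int_\om\chi\le\mathcal L^d(\om)-a$, where $a>0$. Then
$\|w\|_{H^1}\le C(\Lambda,a)(1+\|\nabla w\|)$.
\end{lemma}

\begin{proof}
The functions $\chi\in\cX$ with $c_0|\nabla\chi|(\om)\le\Lambda$ and
$a\le\int_\om\chi\le\mathcal L^d(\om)-a$ form a compact subset of $L^1$. None is
constant, so each satisfies $\int_\om\chi\Div B>1$ for some
$B\in C_c^\infty(\om;\R^d)$. By compactness, $B$ can be taken from a fixed finite
list. If $\lambda$ is the mean of $w$, then \eqref{GT} and Poincar\'e's inequality
give
\[
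 |\lambda|\le\Big|\lambda\int_\om\chi\Div B\Big|
 =\Big|\delta\mu(B)-\int_\om\chi\Div((w-\lambda)B)\Big|
 \le C(1+\|\nabla w\|).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trace}
Let $(\chi,\mu,w)$ be a Gibbs--Thomson triple with
$E[\mu]+\|w\|_{H^1}\le\Lambda$. Then
$\|w\|_{L^q(|\nabla\chi|)}\le C(\Lambda,q)$, and
\begin{equation}\label{GT2}
 \delta\mu(B)=-\int_\om wB\cdot\mathrm d\nabla\chi
 \qquad\text{for all tangential }B.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_r(x_0)$ denote the open ball. We first show that
\begin{equation}\label{density}
 |\mu|(U_r(x_0))\le C(\Lambda)\,r^{d-1}\qquad\text{for all }x_0\in\R^d,\ r>0.
\end{equation}
If $x_0\in\om$, put $R=\min\{b(x_0),r_0\}$ and $X=x-x_0$. If $x_0\in\pom$, put
$R=r_0$ and
\[
 X=x-x_0+\big(b(x)-(x-x_0)\cdot\nabla b(x)\big)\nabla b(x).
\]
The bracket vanishes at $x_0$ and has gradient $-\nabla^2b\,(x-x_0)$. So in both
cases $|\nabla X-I|\le Cr$ and $|X|\le(1+Cr)|x-x_0|$ on $U_r(x_0)$ for $r\le R$.
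Moreover, $B=\eta(|x-x_0|/r)X$ is tangential. Let
$M(r)=\int\eta(|x-x_0|/r)\dd|\mu|$. Since $\eta'\le0$, we obtain from \eqref{GT},
H\"older's inequality and $H^1\subset L^6$ that
\[
 (d-1-Cr)M(r)-(1+Cr)\,rM'(r)\le\delta\mu(B)
 \le C\int_{\om\cap U_r(x_0)}\big(|w|+r|\nabla w|\big)\le Cr^{d-1/2}.
\]
Thus $\big(e^{C_1r}r^{1-d}M(r)\big)'\ge-Cr^{-1/2}$ for a suitable $C_1$. Integrating,
\begin{equation}\label{mono}
 r^{1-d}|\mu|(U_{r/2}(x_0))\le C\big(1+R^{1-d}|\mu|(U_R(x_0))\big)
 \qquad\text{for }r\le R.
\end{equation}
This proves \eqref{density} when $R=r_0$, in particular for $x_0\in\pom$. Suppose
$R=b(x_0)<r_0$. For $r\ge R/2$ the ball $U_r(x_0)$ lies in a ball of radius $3r$
centred on $\pom$, so \eqref{density} holds for these radii. Then \eqref{mono}
gives it for the smaller ones. As $|\mu|$ is carried by $\bom$, the bound extends
to all centres.

We may assume $q\ge2$. Given $z\in C^\infty(\bom)$, extend it to
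$\tilde z\in C_c^1(\R^d)$ with comparable $H^1$ norm. Theorem \ref{thm:tools}(e)
with $f=|\tilde z|^q$ and Sobolev's inequality give
\[
 \int|z|^q\dd|\nabla\chi|
 \le C\|\tilde z\|_{L^{2q-2}(\R^d)}^{q-1}\|\nabla\tilde z\|_{L^2(\R^d)}
 \le C\|z\|_{H^1}^q .
\]
By density, this estimate extends to $z=w$, and so does the identity
$\int_\om\chi\Div(zB)=-\int_\om zB\cdot\mathrm d\nabla\chi$ for tangential $B$.
\end{proof}

\subsection{Stable pairs and their limits}
We call $(\chi,w)\in\cX\times C^\infty(\bom)$ \emph{stable} if there are $\eps>0$
and a finite-dimensional space $W\subset C^\infty(\bom)$, with $L^2$-orthogonal
projection $P$, such that
\begin{equation}\label{stable}
 E[\chi]\le E[\tilde\chi]-\int_\om w(\tilde\chi-\chi)
 +\frac1{2\eps}\|P(\tilde\chi-\chi)\|^2\qquad\text{for all }\tilde\chi\in\cX.
\end{equation}
In Step 2 below we slide the drop into the wall, a comparison familiar from
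Caffarelli and Mellet \cite{CM}. We also write $E$ as an anisotropic perimeter,
as in \cite{DPM}.

\begin{lemma}\label{lem:stable}
Let $(\chi,w)$ be stable, with $E[\chi]+\|w\|_{H^1}\le\Lambda$. Then
$(\chi,\mu_\chi,w)$ is a Gibbs--Thomson triple. There is $C=C(\Lambda)$,
independent of $\eps$ and $W$, such that
\begin{equation}\label{separate}
 |\delta\mu^\om_\chi(B)|\le C\|B\|_\infty\quad\text{for all }B\in C^1(\bom;\R^d),
 \qquad\cos\gamma\,\|\chi\|_{BV(\pom)}\le C.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\Psi_r$ be the flow of a tangential field $B$, and let
$\tilde\chi=\chi\circ\Psi_r^{-1}$. At $r=0$, the derivative of $E[\tilde\chi]$ is
$\delta\mu_\chi(B)$. For smooth $\zeta$, the derivative of $\int_\om\tilde\chi\zeta$
is $\int_\om\chi\Div(\zeta B)$. In particular, the last term of \eqref{stable} is
$O(r^2)$. As $r$ may have either sign, \eqref{GT} follows.

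\emph{Step 2.} We claim that
\begin{equation}\label{collar}
 \limsup_{r\downarrow0}\frac1r|\nabla\chi|(\om\setminus\om_r)\le C.
\end{equation}
For small $r>0$, the map $\Phi_r=\mathrm{id}+rN$ is a diffeomorphism of $\R^d$
taking $\om$ onto $\om_r$. Let $\chi_r=\chi\circ\Phi_r\in\cX$. For smooth $\zeta$,
\[
 \int_\om(\chi_r-\chi)\zeta
 =\int_{\om_r}\chi\,\big((\zeta\circ\Phi_r^{-1})\det\nabla\Phi_r^{-1}-\zeta\big)
 -\int_{\om\setminus\om_r}\chi\zeta,
\]
and therefore
\begin{equation}\label{slide}
 \limsup_{r\downarrow0}\frac1r\Big|\int_\om(\chi_r-\chi)\zeta\Big|
 \le\int_\om|\Div(\zeta N)|+\int_\pom|\zeta|\le C\|\zeta\|_{H^1}.
\end{equation}
Put $G(x,p)=|p|-\cos\gamma\,N(x)\cdot p\ge(1-\cos\gamma)|p|$. By \eqref{GG} with
$\xi=N$, every $\tilde\chi\in\cX$ satisfies
\[
 E[\tilde\chi]=c_0\int_\om G(x,\bn_{\tilde\chi})\dd|\nabla\tilde\chi|
 -c_0\cos\gamma\int_\om\tilde\chi\Div N .
\]
The change of variables formula for reduced boundaries
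\cite[Proposition 17.1]{Maggi} gives
\[
 \int_\om G(x,\bn_{\chi_r})\dd|\nabla\chi_r|
 =\int_{\om_r}G\big(\Phi_r^{-1},(\operatorname{cof}\nabla\Phi_r^{-1})\bn_\chi\big)
   \dd|\nabla\chi|
 \le\int_{\om_r}G(x,\bn_\chi)\dd|\nabla\chi|+Cr .
\]
Using \eqref{slide} with $\zeta=\Div N$, we find for small $r$ that
\[
 E[\chi_r]\le E[\chi]-c_0(1-\cos\gamma)|\nabla\chi|(\om\setminus\om_r)+Cr.
\]
Now insert $\tilde\chi=\chi_r$ in \eqref{stable}. Apply \eqref{slide} to $w$, and
to a basis of $W$ to see that the last term is again $O(r^2)$. Since
$\cos\gamma<1$, we obtain \eqref{collar}.

\emph{Step 3.} Let $B\in C^1(\bom;\R^d)$. The field $(1-\eta_r)B$ has compact
support in $\om$, so Lemma \ref{lem:trace} gives
$|\delta\mu^\om_\chi((1-\eta_r)B)|\le C\|B\|_\infty$. For the remaining part,
\[
 |\delta\mu^\om_\chi(\eta_rB)|
 \le C\big(\|\nabla B\|_\infty+r^{-1}\|B\|_\infty\big)
   |\nabla\chi|(\om\setminus\om_r).
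\]
Letting $r\downarrow0$ and using \eqref{collar} proves the first bound in
\eqref{separate}. For tangential $B$, this bound and Lemma \ref{lem:trace} give
\[
 \Big|c_0\cos\gamma\int_\pom\chi\Div_\pom B\Big|
 =|\delta\mu_\chi(B)-c_0\delta\mu^\om_\chi(B)|\le C\|B\|_\infty .
\]
Every $C^1$ tangent field on $\pom$ extends to $\bom$ with the same supremum norm,
so the second bound follows.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $(\chi_j,w_j)$ be stable pairs with $\sup_jE[\chi_j]<\infty$, $\chi_j\to\chi$
in $L^1$, and $w_j\wto w$ in $H^1(\om)$. Then there is an oriented varifold $\mu$
such that $(\chi,\mu)$ is admissible, $E[\chi_j]\to E[\mu]$ along a subsequence,
and
\begin{equation}\label{intrinsic}
 \delta\mu(B)=\int_\om\chi\Div(wB)
 =-c_0\int_\om H_\chi B\cdot\mathrm d\nabla\chi\qquad\text{for all tangential }B.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Properties (1) and (2).} Along a subsequence, $\mu^\om_{\chi_j}$ converges
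weakly* on $\bom\times\Sp$ to some $\mu^\om$. It is integral by \eqref{separate}
and Theorem \ref{thm:tools}(a) with $U=\R^d$, and \eqref{odd} holds by Theorem
\ref{thm:tools}(b). If $\gamma<\frac\pi2$, then by \eqref{separate} we may assume
that $\chi_j\to g$ in $L^1(\pom)$ with $g\in BV(\pom;\{0,1\})$. If
$\gamma=\frac\pi2$, we put $g=0$. Define $\mu$ by Definition \ref{def:adm}(1). In
both cases $\mu_{\chi_j}\to\mu$ weakly*, so $E[\chi_j]\to E[\mu]$. Passing to the
limit in \eqref{GT} shows that $(\chi,\mu,w)$ is a Gibbs--Thomson triple.

Write \eqref{GG} for $\chi_j$, pass to the limit, and subtract \eqref{GG} for
$\chi$. If $\gamma<\frac\pi2$ or if $\xi$ is tangential, this gives
\[
 \int s\cdot\xi\dd\mu^\om
 =\int_\om\xi\cdot\mathrm d\nabla\chi+\int_\pom(\chi-g)\,\xi\cdot\bn ,
\]
which contains \eqref{orient}. For $\gamma<\frac\pi2$ it is an identity between
vector measures. Restricted to $\pom$, it yields
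$|\chi-g|\Hd\llcorner\pom\le|\mu^\om|\llcorner\pom$ and hence \eqref{wet}. For
$\gamma=\frac\pi2$, \eqref{wet} is trivial.

\emph{Mean curvature.} Apply Theorem \ref{thm:tools}(c) with $f_j=w_j/c_0$, taking
$p=2$ if $d=3$ and $p=\frac32$ if $d=2$. It shows that $\mu^\om$ has mean
curvature $\bH=w\bn_\chi/c_0$ in $\om$. On the other hand, \eqref{GT2} with
$B\in C_c^1(\om;\R^d)$ gives
\[
 c_0\bH\,|\mu^\om|=w\nabla\chi\quad\text{in }\om,
 \qquad\text{that is,}\qquad\theta\bH=w\bn_\chi/c_0=\bH .
\]
Thus $\bH=0$ where $\theta>1$. Lemma \ref{lem:trace} now gives
$\bH\in L^q(\om;|\mu^\om|)$ and \eqref{tang}. Taking $q=4$, we see that $H_\chi$
exists and equals $w/c_0$ on $\Sigma_\chi$. This proves (4) and \eqref{intrinsic}.

\emph{Proof of \eqref{full}.} We use the cutoff argument of \cite{GJ,DM}. Let
$\kappa=\|\bH\|_{L^1(\om;|\mu|)}$, $N^s=N-(N\cdot s)s$ and $r<r_0$. Put
$A_r=\int r^{-1}|\eta'(b/r)|\,|N^s|^2\dd\mu$. By \eqref{tang},
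\[
 A_r=\delta\mu((1-\eta_r)N)-\int(1-\eta_r)\Div_sN\dd\mu\le\kappa+C(\om)E[\mu].
\]
Let $\|B\|_\infty\le1$ and $f=B\cdot N$. The field $B-\eta_rfN$ is tangential and
bounded by $1$. Hence
\[
 |\delta\mu(B)|\le\kappa+|\delta\mu(\eta_rfN)|
 \le\kappa+A_r+C(\om)E[\mu]+\int\eta_r|\nabla f|\,|N^s|\dd\mu .
\]
Since $\mu^\om$ is rectifiable, $s=\pm\bn(x)$ for $\mu$-a.e.\ $(x,s)$ with
$x\in\pom$. So the last integral tends to zero as $r\downarrow0$, and \eqref{full}
follows.
\end{proof}

\subsection{Two lemmas on time-dependent functions}
The first lemma is an abstract version of the truncation argument of R\"oger
\cite{Ro05}. A weak cluster point means the limit of a weakly convergent
subsequence.

\begin{lemma}\label{lem:cluster}
Let $Z$ be a Hilbert space and let $z_k\wto z$ in $L^2(0,T;Z)$. For a.e.\ $t$, the
sequence $(z_k(t))$ has a weak cluster point, and the following holds. If
$\ell\in Z'$ takes the same value $c$ at all its weak cluster points, then
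$\ell(z(t))=c$.
\end{lemma}

\begin{proof}
By Mazur's lemma, there are finite convex combinations
$\sum_{k\ge n}\alpha_{nk}z_k$ that converge to $z$ almost everywhere as
$n\to\infty$. By Fatou's lemma,
$S(t):=\liminf_n\sum_k\alpha_{nk}\|z_k(t)\|_Z^2$ is finite almost everywhere. Fix
$t$ with both properties. Then $(z_k(t))$ has a bounded subsequence, and so a weak
cluster point. Given $\sigma>0$, we claim that
\[
 |\ell(z_k(t))-c|\le\sigma\big(1+\|z_k(t)\|_Z^2\big)\qquad\text{for all large }k.
\]
Indeed, a subsequence violating this inequality is bounded, because the left side
grows at most linearly. It therefore has a weak cluster point at which
$|\ell-c|\ge\sigma$, a contradiction. Averaging with the weights $\alpha_{nk}$
gives $|\ell(z(t))-c|\le\sigma(1+S(t))$, and $\sigma$ is arbitrary.
\end{proof}

The second lemma shows that a kinetic potential always lies in $\cG_\chi$.

\begin{lemma}\label{lem:G}
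Let $\chi\in C([0,T];L^2(\om))\cap H^1(0,T;H^1(\om)')$ take values in $\cX$. Let
$\bv\in L^2(0,T;\Ls)$ and $u\in L^2(0,T;H^1_{(0)})$. Suppose that, for a.e.\ $t$,
\begin{equation}\label{evol}
 \langle\partial_t\chi,\zeta\rangle=\int_\om(\chi\bv-\nabla u)\cdot\nabla\zeta
 \qquad\text{for all }\zeta\in H^1(\om).
\end{equation}
Then $u(t)\in\cG_{\chi(t)}$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Fix $t\in(0,T)$ at which $\chi$ is differentiable in $H^1(\om)'$ and \eqref{evol}
holds, and let $z\in\cG_{\chi(t)}^\perp$. By \eqref{Gperp}, the functional
$B\mapsto\int_\om\chi(t)\Div(zB)$ on $C_c^1(\om;\R^d)$ vanishes on the kernel of
$B\mapsto\int_\om\chi(t)\Div B$. So it is $c$ times the latter, for some
$c\in\R$. With $y=z-c$, this says that $\nabla(\chi(t)y)=\chi(t)\nabla y$ in the
sense of distributions. Hence $y_1=\chi(t)y$ and $y_0=y-y_1$ belong to $H^1(\om)$,
and so do their positive and negative parts.

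Since $0\le\chi\le1$, the function $\tau\mapsto\int_\om\chi(\tau)f$ has a maximum at
$\tau=t$ if $f=y_1^\pm$, and a minimum there if $f=y_0^\pm$. It follows that
$\langle\partial_t\chi(t),y\rangle=0$. Moreover,
$\int_\om\chi(t)\bv(t)\cdot\nabla y=\int_\om\bv(t)\cdot\nabla y_1=0$. Now
\eqref{evol} gives $\int_\om\nabla u(t)\cdot\nabla z=0$, so
$u(t)\in\cG_{\chi(t)}^{\perp\perp}=\cG_{\chi(t)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Approximating scheme}
Fix $k\in\mathbb N$. Let $\bV_k$ be the span of $\mathbf e_1,\dots,\mathbf e_k$. Let
$W_k\subset C^\infty(\bom)$ be the span of the polynomials of degree at most $k$
and of the products $\mathbf e_i\cdot\mathbf e_j$, $i,j\le k$. Denote the
$L^2$-orthogonal projections onto $\bV_k$ and $W_k$ by $Q_k$ and $P_k$. Put
\[
 \cE_*=E[\chi_0]+\tfrac12\max\{\rho_1,\rho_2\}\|\bv_0\|^2 .
\]
As $W_k$ is finite-dimensional, we can choose $\eps=\eps_k\in(0,\frac1k)$ so small
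that
\begin{equation}\label{eps}
 \zeta\in W_k,\quad\frac\eps2\|\zeta\|^2\le\cE_*\qquad\Longrightarrow\qquad
 \|\eps\zeta\|_\infty\le\frac1k,\quad|\beta|\,\|\eps\zeta\|_\infty\le\frac{\rho_*}2 .
\end{equation}
The time step $h=h_k$ is chosen in \eqref{lag} below. A state is a triple
$(\chi,w,\bv)\in\cX\times W_k\times\bV_k$. Its density and its two energies are
\[
 \varrho=\rho(\chi)+\beta\eps w,\qquad F=E[\chi]+\frac\eps2\|w\|^2,\qquad
 K=\frac12\int_\om\varrho|\bv|^2 .
\]
Starting from $(\chi_0,0,Q_k\bv_0)$, we perform the following two steps for
$j=0,1,2,\dots$

\smallskip
\emph{Minimization at $t=jh$.} Keep $\bv$. Replace $(\chi,w)$ by any minimizer of
$F$ among the pairs
\[
 \big(\tilde\chi,\ w-\eps^{-1}P_k(\tilde\chi-\chi)\big),\qquad\tilde\chi\in\cX,
\]
that is, among the pairs with the same $P_k(\chi+\eps w)$. A minimizer exists by
compactness in $BV$ and lower semicontinuity of $E$. Expanding the square shows
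that the new pair satisfies \eqref{stable} with $W=W_k$. The step does not
increase $F$. Since $\bv\cdot\bpsi\in W_k$ for $\bpsi\in\bV_k$, it changes neither
$K$ nor the moments
\begin{equation}\label{moments}
 \int_\om(\chi+\eps w)\zeta\quad(\zeta\in W_k),\qquad\qquad
 \int_\om\varrho\bv\cdot\bpsi\quad(\bpsi\in\bV_k).
\end{equation}

\emph{Evolution on $[jh,(j+1)h)$.} Keep $\chi$ fixed and, with
$\bfm=\rho(\chi)\bv-\beta\nabla w$, solve
\begin{alignat}{2}
 \ddt\int_\om(\chi+\eps w)\zeta&=\int_\om(\chi\bv-\nabla w)\cdot\nabla\zeta,
   &\qquad&\zeta\in W_k,\label{ode1}\\
 \ddt\int_\om\varrho\bv\cdot\bpsi&=\int_\om(\bv\otimes\bfm):\nabla\bpsi
   -\nu(\chi)D\bv:D\bpsi-\chi\nabla w\cdot\bpsi,&&\bpsi\in\bV_k.\label{ode2}
\end{alignat}
On the open set of $(w,\bv)$ where $\operatorname{ess\,inf}\varrho>0$, this is a
smooth system of ordinary differential equations.

\subsection{Global energy estimates}
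Taking $\zeta=w$ in \eqref{ode1} gives
\begin{equation}\label{dF}
 \ddt F+\|\nabla w\|^2=\int_\om\chi\bv\cdot\nabla w .
\end{equation}
Multiplying \eqref{ode1} by $\beta$ and using $\int_\om\bv\cdot\nabla\zeta=0$, we
get $\int_\om\zeta\,\partial_t\varrho=\int_\om\bfm\cdot\nabla\zeta$ for
$\zeta\in W_k$. We may take $\zeta=\frac12|\bv|^2$, so that
$\frac12\int_\om|\bv|^2\partial_t\varrho=\int_\om(\bv\otimes\bfm):\nabla\bv$. Also,
$\int_\om\partial_t(\varrho\bv)\cdot\bv
=\ddt K+\frac12\int_\om|\bv|^2\partial_t\varrho$. Hence \eqref{ode2} with
$\bpsi=\bv$ gives
\begin{equation}\label{dK}
 \ddt K+\int_\om\nu(\chi)|D\bv|^2=-\int_\om\chi\bv\cdot\nabla w .
\end{equation}

The conditions $K\ge0$ and $F+K\le\cE_*$ hold initially, and the minimization
preserves them. By \eqref{eps} they imply $\varrho\ge\rho_*/2$. By
\eqref{dF}--\eqref{dK}, the evolution preserves them as long as
$\operatorname{ess\,inf}\varrho>0$. So $(w,\bv)$ stays in a compact subset of the
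open set above, and the scheme is defined for all times. We denote its
right-continuous solution by $(\chi_k,w_k,\bv_k)$, and the associated quantities by
$\varrho_k,\bfm_k,F_k,K_k$. With
$I_k(t)=\int_0^t\!\int_\om\chi_k\bv_k\cdot\nabla w_k$, we have for all
$0\le\tau\le t$
\begin{align}
 F_k(t)+\int_\tau^t\|\nabla w_k\|^2&\le F_k(\tau)+I_k(t)-I_k(\tau),
   &F_k(0)&\le E[\chi_0],\label{enk1}\\
 K_k(t)+\int_\tau^t\!\!\int_\om\nu(\chi_k)|D\bv_k|^2&=K_k(\tau)-I_k(t)+I_k(\tau),
   &K_k(0)&=\frac12\int_\om\rho(\chi_0)|Q_k\bv_0|^2.\label{enk2}
\end{align}
Adding these, and using Korn's inequality and \eqref{eps}, we obtain
\begin{equation}\label{bounds}
 E[\chi_k(t)]\le\cE_*,\qquad\|\eps_kw_k(t)\|_\infty\le\frac1k,\qquad
 \|\bv_k(t)\|^2+\int_0^\infty\big(\|\nabla w_k\|^2+\|\nabla\bv_k\|^2\big)\le C,
\end{equation}
with $C$ independent of $k$, $h$ and $t$.

By \eqref{ode1} and these bounds, $\|\partial_tw_k\|_{H^1}\le L_k$ during each
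evolution step, where $L_k>0$ does not depend on $h$. We choose $h_k=1/(kL_k)$ and
put $\widehat w_k(t)=w_k(jh_k)$ for $t\in[jh_k,(j+1)h_k)$. Then, for every $t\ge0$,
\begin{equation}\label{lag}
 (\chi_k(t),\widehat w_k(t))\text{ is stable},\qquad
 \|\widehat w_k(t)-w_k(t)\|_{H^1}\le\frac1k .
\end{equation}
Taking $\zeta=1$ in \eqref{moments} and \eqref{ode1} shows that
$|\int_\om\chi_k(t)-m_0|\le\mathcal L^d(\om)/k$. For large $k$, Lemmas
\ref{lem:stable} and \ref{lem:mean} therefore give
$\|\widehat w_k(t)\|_{H^1}\le C(1+\|\nabla\widehat w_k(t)\|)$. Thus $\widehat w_k$
and $w_k$ are bounded in $L^2(0,T;H^1(\om))$ for every $T$.

\subsection{Limit as $k\to\infty$}
In this subsection we pass to subsequences without relabelling. By a diagonal
argument, all convergences hold for every $T>0$.

Fix $\zeta\in W_l$ and $\bpsi\in\bV_l$. For $k\ge l$, the moments \eqref{moments}
are continuous in time. Their initial values converge to $\int_\om\chi_0\zeta$ and
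$\int_\om\rho(\chi_0)\bv_0\cdot\bpsi$. By \eqref{ode1}, \eqref{ode2} and
\eqref{bounds}, their derivatives are bounded in $L^2(0,T)$. By the
Arzel\`a--Ascoli theorem, we may assume that they converge uniformly on $[0,T]$,
for all $l$, $\zeta$ and $\bpsi$.

Fix $t\ge0$. The sequence $\chi_k(t)$ is precompact in $L^1$. Since
$\eps_kw_k\to0$ uniformly, the limits of the first moments determine its cluster
points. So it converges to some $\chi(t)\in\mathcal M_{m_0}$ with
$E[\chi(t)]\le\cE_*$. The sequence $\bv_k(t)$ is bounded in $\Ls$. The limits of
the second moments determine its weak cluster points, because
$\int_\om\rho(\chi(t))\bv\cdot\bpsi$ is an inner product on $\Ls$. Thus, for every
$t\ge0$ and $p<\infty$,
\begin{equation}\label{pointwise}
 \chi_k(t)\to\chi(t)\ \text{ and }\ \varrho_k(t)\to\rho(\chi(t))\ \text{ in }L^p(\om),
 \qquad\bv_k(t)\wto\bv(t)\ \text{ in }\Ls,
\end{equation}
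with $\chi(0)=\chi_0$ and $\bv(0)=\bv_0$. The limiting moments are continuous in
$t$. The same reasoning, applied to $\chi(t_j)$ and $\bv(t_j)$ for $t_j\to t$,
gives $\chi\in C([0,T];L^p(\om))$ and $\bv\in C_w([0,T];\Ls)$. In particular,
$\chi$ is bounded and weakly* continuous with values in $BV(\om)$.

By \eqref{bounds} and \eqref{lag}, we may also assume that
\begin{equation}\label{weak}
 \bv_k\wto\bv\ \text{ in }L^2(0,T;\Hs),\qquad
 w_k\wto w\ \text{ and }\ \widehat w_k\wto w\ \text{ in }L^2(0,T;H^1(\om)).
\end{equation}
For each $l$,
\[
 \|\bv_k-\bv\|^2\le\|Q_l(\bv_k-\bv)\|^2+\lambda_{l+1}^{-1}\|\nabla(\bv_k-\bv)\|^2 .
\]
The time integral of the first term tends to zero by \eqref{pointwise} and
dominated convergence. Letting $l\to\infty$ afterwards, we conclude that
\begin{equation}\label{strong}
 \bv_k\to\bv\ \text{ in }L^2(0,T;\Ls),\qquad\text{and we may assume }\quad
 \bv_k(t)\to\bv(t)\ \text{ in }\Ls\text{ for a.e.\ }t.
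\end{equation}
Consequently $\chi_k\bv_k\to\chi\bv$ in $L^2(\om\times(0,T))$, and $I_k(t)\to I(t)$
for every $t$. By \eqref{enk1}, the functions $F_k-I_k$ are nonincreasing, and they
are uniformly bounded on $[0,T]$. Helly's theorem, used here as in \cite{AP},
gives a last subsequence and a measurable function $e$ such that
\begin{equation}\label{helly}
 F_k(t)\to e(t)\qquad\text{for every }t\ge0.
\end{equation}

Let $u=w_0$ be the mean-free part of $w$. Integrate \eqref{ode1} and \eqref{ode2}
over $(0,t)$, which is allowed because the moments are continuous. We have
$\bfm_k\wto\bfm=\rho(\chi)\bv-\beta\nabla u$ in $L^2(\om\times(0,T))$, and every
nonlinear term is the product of a strongly and a weakly convergent factor. So
both identities pass to the limit, with $\eps=0$, for $\zeta\in\bigcup_lW_l$ and
$\bpsi\in\bigcup_l\bV_l$. By density they extend to $\zeta\in H^1(\om)$ and
$\bpsi\in\DA$. For the second identity we use
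\[
 \Big|\int_\om(\bv\otimes\bfm):\nabla\bpsi\Big|
 \le\|\bv\|_{L^3}\|\bfm\|\,\|\nabla\bpsi\|_{L^6},\qquad
 \|\bv\|_{L^3}\|\bfm\|\in L^1(0,T).
\]
Therefore $\chi\in H^1(0,T;H^1(\om)')$ satisfies \eqref{evol}, and
$\rho(\chi)\bv\in W^{1,1}(0,T;\DA')$ has the derivative given by the right side of
\eqref{ode2}. Integration by parts in time yields \eqref{kin} and \eqref{mom}. By
Lemma \ref{lem:G}, $w_0(t)\in\cG_{\chi(t)}$ for a.e.\ $t$.

\subsection{Limit varifold and Gibbs--Thomson law}
Apply Lemma \ref{lem:cluster} to $\widehat w_k\wto w$ with $Z=H^1(\om)$, and fix a
time $t>0$ at which its conclusion holds. Choose a subsequence, depending on $t$,
along which $\widehat w_k(t)$ converges weakly. By \eqref{bounds}, \eqref{lag} and
\eqref{pointwise}, Proposition \ref{prop:limit} applies. It provides a varifold
$\mu_t$ such that $(\chi(t),\mu_t)$ is admissible. On the null set of remaining
times we put $\mu_t=\mu_{\chi(t)}$.

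Along the chosen subsequence $w_k(t)$ is bounded, so $\eps_k\|w_k(t)\|^2\to0$.
Hence \eqref{helly} gives
\begin{equation}\label{eE}
 E[\mu_t]=e(t)\le\cE_*\qquad\text{for a.e.\ }t>0.
\end{equation}
In particular, $t\mapsto E[\mu_t]$ is measurable.

Let $B$ be tangential and put $\ell(z)=\int_\om\chi(t)\Div(zB)$. Proposition
\ref{prop:limit} applies equally to any other weakly convergent subsequence of
$(\widehat w_k(t))$, and the last expression in \eqref{intrinsic} depends only on
$\chi(t)$ and $B$. So $\ell$ takes the value $\delta\mu_t(B)$ at every weak cluster
point. By Lemma \ref{lem:cluster}, $\ell(w(t))=\delta\mu_t(B)$, which is
\eqref{GTt}. Lemma \ref{lem:mean} and \eqref{eE} now give \eqref{wbound}.

\subsection{Energy inequalities and conclusion}
By \eqref{weak}, \eqref{helly} and weak lower semicontinuity, \eqref{enk1} gives
\[
 e(t)+\int_\tau^t\|\nabla w\|^2\le e(\tau)+I(t)-I(\tau)
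 \quad\text{for all }0\le\tau\le t,\qquad e(0)\le E[\chi_0].
\]
In view of \eqref{eE} and $\nabla u=\nabla w$, this is \eqref{en1}.

By \eqref{pointwise} and \eqref{weak}, we have
$\sqrt{\varrho_k(t)}\,\bv_k(t)\wto\sqrt{\rho(\chi(t))}\,\bv(t)$ in $L^2(\om)$ for
every $t$, and $\sqrt{\nu(\chi_k)}\,D\bv_k\wto\sqrt{\nu(\chi)}\,D\bv$ in
$L^2(\om\times(0,T))$. Moreover, $K_k(\tau)\to K(\tau)$ for $\tau=0$ by
\eqref{enk2}, and for a.e.\ $\tau>0$ by \eqref{strong}. Taking the lower limit in
\eqref{enk2} gives \eqref{en2}.

All conditions of Definition \ref{def:sol} have now been verified for every $T>0$,
and Theorem \ref{thm:main} is proved.\qed

\begin{thebibliography}{99}
\bibitem{Lu} S.~Luckhaus, \emph{Solutions for the two-phase Stefan problem with the
Gibbs--Thomson law for the melting temperature}, European J. Appl. Math. 1 (1990),
101--111.
\end{thebibliography}

\end{document}
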